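# Exact Ground State and a Lifshitz Transition in the Spin-1/2 Staggered XXZ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the zero-temperature Thermodynamic Bethe Ansatz equations of the staggered XXZ ladder, for which two phases were known. We prove that the Fermi sea of real magnons is connected, and that the antiferromagnetic region splits into two phases, with a bounded and with a semi-infinite sea. In the latter we solve the equations exactly and obtain the Fermi point, the energy and the four Fermi velocities. The two phases meet on a single critical line, along which the dynamical exponent varies continuously.

## 1 Introduction

Integrable ladders allow one to follow the competition between coupled spin chains exactly. In the zig-zag models of [1, 2] the bare energy is even in the rapidity. In the staggered XXZ model of Arnaudon, Poghossian, Sedrakyan and Sorba [3] it is odd, so no symmetry fixes the position of the Fermi sea. The zero-field Hamiltonian of this model is

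$$
H=\sum_{j=1}^N\sum_{l=0,1}\Big\{\tfrac{(-1)^l}{2}\big(\sigma^x_{j,l}\sigma^x_{j+1,l}+\sigma^y_{j,l}\sigma^y_{j+1,l}-\sigma^z_{j,l}\sigma^z_{j+1,l}\big)
+(-1)^lJ_1\big(\sigma^z_{j,l}C^{j,l+1}_{j+1,l}-\sigma^z_{j+1,l}C^{j,l}_{j,l+1}\big)-J_2\,\sigma^z_{j,l+1}C^{j,l}_{j+1,l}\Big\},
$$

where $C^u_v=\sigma^+_u\sigma^-_v-\sigma^-_u\sigma^+_v$, $\sigma_{j,2}=\sigma_{j+1,0}$, and $J_1,J_2$ are imaginary. For $0<|J_1|<|J_2|$ we write

$$
|J_1|=\frac{\sin\lambda}{\sinh\theta},\qquad |J_2|=\tan\lambda\coth\theta,\qquad 0<\lambda<\frac\pi2,\quad\theta>0. \tag{1}
$$

Mkhitaryan and Sedrakyan [4] applied the Thermodynamic Bethe Ansatz [5] to this model. They found an antiferromagnetic phase for $|J_1|<|J_2|$ and a magnetized phase for $|J_1|>|J_2|$, and reduced the ground-state problem to one nonlinear integral equation. They left this equation unsolved, described its Fermi sea heuristically, and reported that it is not of the half-line type accessible to the Wiener–Hopf method.

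Equations of the same form have since appeared for Heisenberg chains biased by the energy current [6, 7]. In the spin-1 case [7], a Fermi point enters from infinite rapidity at a transition with dynamical exponent $z=3$. Rigorous results on the symmetric sea of the ordinary XXZ chain are given in [8]. We know of no solution for the staggered model.

As in [4], we assume the string hypothesis, which leads to the equations of Section 2. About these equations we prove the following, for $J_1\neq0$.

**Theorem.**

1. *The dressed energy of real magnons is unique. Their Fermi sea $\Delta$ is connected, and its finite endpoints are simple zeros. It is an arc for $|J_1|>|J_2|$, and a bounded interval for $|J_1|=|J_2|$ and for $\lambda\le\pi/3$.*
2. *There are $\lambda_*\in(\pi/3,7\pi/20)$ and a continuous function $\theta_c$ on $(\pi/3,\lambda_*)$, with $\theta_c/\lambda$ strictly decreasing from $\infty$ to $0$, such that $\Delta$ is bounded for $\pi/3<\lambda<\lambda_*$, $\theta<\theta_c(\lambda)$. At all other points with $\pi/3<\lambda<\pi/2$ it is a half-line $(-\infty,B)$.*
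3. *In the half-line phase the Fermi point, the dressed energy, the ground-state energy and the velocities are given by (10), (11), (18) and (20).*
4. *One velocity vanishes linearly as $\theta\downarrow\theta_c$. At $\theta_c$ this branch has dynamical exponent $z=\lambda/(\pi-2\lambda)$. For $\theta\uparrow\theta_c$ the ground-state energy has a singular part of exact order $(\theta_c-\theta)^{(\pi-\lambda)/(3\lambda-\pi)}$.*

Section 2 states the spectral equations, Section 3 proves the theorem, and Section 4 treats two special limits.

Three of our tools are borrowed. The counting of sign changes comes from total positivity [9]. The Wiener–Hopf method goes back, for the XXZ chain, to Yang and Yang [10]. Using it to construct a one-sided candidate, which is then verified, is standard in optimal stopping [11].

## 2 The spectral equations in the thermodynamic limit

We write $\hat g(\omega)=\int e^{i\omega x}g(x)dx$, $g^+=\max(g,0)$, $g^-=\min(g,0)$, and

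$$
\kappa=\frac\pi2,\qquad s(x)=\frac1{4\cosh\kappa x},\qquad \hat s=\frac1{2\cosh\omega}.
$$

### 2.1 The case $|J_1|<|J_2|$

The remaining signs of the couplings are reached by symmetry, so we use (1). Put

$$
p=\pi/\lambda,\quad q=p-1,\quad r=p-2,\quad a=\theta/\lambda,\quad \alpha=\kappa a,\quad\gamma=\kappa/q .
$$

Energies are measured in units of $2\pi\mathcal A$, where $\mathcal A=(\cosh2\theta-\cos2\lambda)\tan\lambda/(\lambda\sinh^2\theta)>0$.

The vacuum contains two kinds of strings [4]. Real magnons have energy $\varepsilon$, density $\rho_1$ and hole density $\tilde\rho$. Odd magnons (1-strings of negative parity) have energy $\varepsilon_o\le0$ and density $\rho_o$, and fill the whole line. With $\rho=\rho_1+\tilde\rho$, $\hat Q_n=\sinh n\omega/\sinh p\omega$ and $D_\pm=\delta_a\pm\delta_{-a}$, their equations are

$$
\begin{aligned}
\varepsilon+Q_r*\varepsilon^-+Q_2*\varepsilon_o&=Q_q*D_-, & \rho+Q_r*\rho_1-Q_2*\rho_o&=Q_q*D_+,\\
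\varepsilon_o-Q_2*\varepsilon^--Q_r*\varepsilon_o&=-Q_1*D_-, & \rho_o+Q_2*\rho_1-Q_r*\rho_o&=Q_1*D_+ .
\end{aligned}
$$

Eliminating the odd magnons by Fourier transformation gives, for every $r>0$,

$$
\varepsilon=S+R*\varepsilon^+,\qquad \rho=b+R*\tilde\rho,\qquad\tilde\rho=\rho\,1_{\varepsilon>0}, \tag{2}
$$

$$
\varepsilon_o=-s_r*\varepsilon^+,\qquad\rho_o=s_r*\tilde\rho,\qquad E_0/N=-\int b\,\varepsilon^+ . \tag{3}
$$

Here $S=s*D_-$, $b=s*D_+$, $s_r(x)=s(x/r)/r$, and

$$
\hat R=\frac{\cosh(r-1)\omega}{2\cosh\omega\cosh r\omega}=\frac{1-\tanh\omega\tanh r\omega}2 .
$$

The first equation of (2) is the one left unsolved in [4]. The Fermi sea is $\Delta=\{\varepsilon<0\}$.

For $|c'|<c$, the ratio $\cosh c'\omega/\cosh c\omega$ is the transform of the positive function

$$
\frac1c\,\frac{\cos(\kappa c'/c)\cosh(\kappa x/c)}{\cosh(\pi x/c)+\cos(\pi c'/c)} . \tag{4}
$$

Hence for $r\ge1/2$

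$$
R=s*G,\qquad \hat G=\frac{\cosh(r-1)\omega}{\cosh r\omega},\qquad G\ge0,
$$

with $G=\delta$ at $r=1/2$. For $r<1/2$, $R$ is the convolution of $s_r$ with a function (4). So $R$ is always positive and even, and $\int R=1/2$.

### 2.2 The case $|J_1|>|J_2|$

Here $\lambda$ is imaginary. After the rapidity is rescaled by $|\lambda|$, the equation of [4] is again the first equation of (2), with $r=\infty$, that is $\hat G=e^{-|\omega|}$. It is posed on a circle of length $\ell=2\pi/|\lambda|$, with periodized kernels and $2a\notin\ell\mathbb Z$. The boundary $|J_1|=|J_2|$ corresponds to $r=\infty$ on the line.

## 3 Ground state and excitation spectrum

### 3.1 Connectedness of the Fermi sea

The map $Tg=S+R*g^+$ preserves order. It is a contraction with constant $1/2$ in both $L^\infty$ and $L^1$. Thus (2) has a unique bounded solution $\varepsilon$, which is integrable and real-analytic, and

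$$
g\le Tg\quad\Longrightarrow\quad g\le\varepsilon \tag{5}
$$

for bounded $g$. Since $\varepsilon>S$ and $\int\varepsilon=\frac12\int\varepsilon^+$, the function $\varepsilon$ takes both signs. On the line it is positive for $x\ge0$.

**Lemma 1.** *On the line, let $1/2\le r\le\infty$, let $g\ge0$ be bounded, integrable and nonzero, and put $u=S+R*g$. Then $u(x)/s(x+a)$ is a strictly convex function of $t=\tanh\kappa(x+a)$. Its limit as $x\to-\infty$ is $+\infty$ for $r\ge1$, and for $r<1$ it is*

$$
e^{-\alpha}\Big[-2\sinh\alpha+\tan\kappa r\int e^{-\kappa y}g(y)\,dy\Big]. \tag{6}
$$

*Proof.* We have $u=s*(\mu-\delta_{-a})$ with the positive measure $\mu=\delta_a+G*g$. With $\eta=\kappa(y+a)$,

$$
\frac{u(x)}{s(x+a)}=-1+\int\frac{\mu(dy)}{\cosh\eta-t\sinh\eta}.
$$

The integrand is convex on $|t|<1$, strictly so for $\eta\ne0$. As $t\to-1$ it tends to $e^{-\eta}$, and for $t\le0$ it is at most $2e^{-\eta}$. Finally, $\int e^{-\kappa y}G(y)dy$ equals $\hat G(i\kappa)=\tan\kappa r$ for $r<1$. It diverges for $r\ge1$, by (4) or, for $r=\infty$, because $G$ is the Cauchy kernel. ∎

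If such a function $u$ is negative somewhere, then $\{u<0\}$ is an interval and its finite endpoints are simple zeros. They are the only zeros of $u$. Taking $g=\varepsilon^+$, we see that $\Delta$ is an interval for $r\ge1/2$. It is bounded for $r\ge1$, that is, for $\lambda\le\pi/3$.

**Lemma 2.** *On the circle, $\varepsilon$ has exactly two zeros, both simple.*

*Proof.* Let $Z(g)$ count cyclic sign changes. Suppose $g$ alternates in sign at consecutive points $x_i$, and let $c\neq0$ be real. Then $(e^{cx}g)'$ takes the sign of $g(x_{i+1})$ somewhere in $(x_i,x_{i+1})$. Hence $Z(g)\le Z(g+g'/c)$.

Now $1/\cosh\omega=\prod_{n\ge0}(1+i\omega/c_n)^{-1}(1-i\omega/c_n)^{-1}$ with $c_n=(2n+1)\kappa$, and $Z$ cannot increase in a limit. So convolution with $s$ does not increase $Z$.

Write $\varepsilon=s*(D_-+g)$, where $g=G*\varepsilon^+$ is continuous and strictly positive. Replacing the two delta functions by narrow rectangular peaks gives a function with $Z=2$, so $Z(\varepsilon)\le2$. The bound survives adding a small trigonometric polynomial of degree one to $\varepsilon$, because $g$ stays positive.

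Recall that $\varepsilon$ takes both signs. A zero of even order would give two extra sign changes after adding a small constant. A zero $x_*$ of odd order at least three would give two extra sign changes after adding a small multiple of $\sin(2\pi(x-x_*)/\ell)$. Both are impossible. ∎

It remains to treat $0<r<1$, which we assume until Section 4.2.

### 3.2 The Wiener–Hopf solution

Let $\nu=\sum_{n\ge1}R^{*n}/n>0$, so that $\hat\nu=-\ln(1-\hat R)$. We have

$$
1-\hat R=\frac{\cosh q\omega}{2\cosh\omega\cosh r\omega},\qquad \ln\cosh c\omega=\int_0^\infty\frac{1-\cos\omega y}{y\sinh(\kappa y/c)}\,dy .
$$

It follows that

$$
\nu(y)=\frac1{2y}\Big[\frac1{\sinh(\kappa y/q)}-\frac1{\sinh\kappa y}-\frac1{\sinh(\kappa y/r)}\Big]. \tag{7}
$$

Let $W=\delta+w$ be the convolution exponential of $\nu1_{y>0}$, and let $\check W$ be its mirror image. Then $W$ is a positive measure on $[0,\infty)$ of mass $\sqrt2$, and $W*\check W*(\delta-R)=\delta$. Its Laplace transform is

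$$
\mathcal W(z)=\sqrt{2\pi}\,\Big(\frac{r^r}{q^q}\Big)^{z/\pi}\frac{\Gamma(\frac12+\frac{qz}\pi)}{\Gamma(\frac12+\frac z\pi)\,\Gamma(\frac12+\frac{rz}\pi)} . \tag{8}
$$

Indeed, both sides are analytic and free of zeros for $\operatorname{Re}z\ge0$, tend to $1$ at infinity, and factorize $1/(1-\hat R)$. They therefore coincide by Liouville's theorem.

The solution will be expressed through the single function

$$
f(x)=\int s(x+y)\,W(dy)=
\begin{cases}
\dfrac12\displaystyle\sum_{n\ge0}(-1)^n\,\mathcal W\big((2n+1)\kappa\big)\,e^{-(2n+1)\kappa x},&x>0,\\[4mm]
\dfrac1q\displaystyle\sum_{n\ge0}\frac{\sin(2n+1)\gamma}{\mathcal W\big((2n+1)\gamma\big)}\,e^{(2n+1)\gamma x},&x<0.
\end{cases} \tag{9}
$$

The first series comes from expanding $s$. For the second, write $f=W^{-1}*m$ with $\hat m=\cosh r\omega/\cosh q\omega$, and expand $m$ using (4). Both series converge, since $1\le\mathcal W\le\sqrt2$ on the positive axis.

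**Lemma 3.** *There is a point $x_0$ such that $f$ strictly increases for $x<x_0$ and strictly decreases for $x>x_0$.*

*Proof.* We use Yamazato's theorem [12]: an infinitely divisible law is unimodal if its Lévy density is $k(y)/|y|$, with $k$ nonincreasing in $|y|$ on each half-line.

By the integral for $\ln\cosh$ and by (7), the probability density $\sqrt2f=\sqrt2\,\check W*s$ is infinitely divisible, with

$$
2k(y)=\frac1{\sinh\kappa y}\quad(y>0),\qquad 2k(y)=\frac1{\sinh(\kappa|y|/q)}-\frac1{\sinh(\kappa|y|/r)}\quad(y<0).
$$

The first expression decreases. The derivative of the second with respect to $|y|$ is $[\chi(\kappa|y|/r)-\chi(\kappa|y|/q)]/|y|$, where $\chi(t)=t\cosh t/\sinh^2t$. This is negative because $\chi$ decreases and $r<q$. So $f$ is unimodal, and strictly so because it is analytic. ∎

Put

$$
F(x)=f(x-a)-f(x+a)=\check W*S,\qquad P(x)=f(x-a)+f(x+a)=\check W*b .
$$

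By Lemma 3, $F$ is negative for $x\le x_0-a$, positive for $x\ge x_0+a$, and strictly increasing in between. It thus has exactly one zero $B$:

$$
f(B-a)=f(B+a),\qquad B-a<x_0<B+a. \tag{10}
$$

Our candidate solution is

$$
V=W*(F\,1_{x>B})\ge0,\qquad u=S+R*V. \tag{11}
$$

We have $(\delta-R)*V=\check W^{-1}*(F1_{x>B})$, and $\check W^{-1}$ is supported on $(-\infty,0]$. For $x\ge B$ this expression therefore equals $\check W^{-1}*F=S$. Hence

$$
u=V\ \text{ on }[B,\infty),\qquad u(B)=0,\qquad u'(B)=F'(B).
$$

In particular $V\le u^+$, so $u\le\varepsilon$ by (5). **If $u\le0$ on $(-\infty,B)$, then $V=u^+$ and $\varepsilon=u$.**

To decide when this happens we need a bound on $B$. One has

$$
S(x)=S_m\frac{2\tau}{1+\tau^2},\qquad\tau=\frac{\sinh\kappa x}{\cosh\alpha},\qquad S_m=\frac{\tanh\alpha}4 .
$$

Since $w$ has mass $\sqrt2-1$, we have $F\le S+(\sqrt2-1)S_m$. This is negative at $\tau=-1/4$, because $8/17>\sqrt2-1$. Also $F(0)>0$. So $B<0$, and $\beta=\kappa|B|$ satisfies $\sinh\beta<\frac14\cosh\alpha$. Consequently

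$$
e^\beta<\frac{1+\sqrt{17}}4\cosh\alpha<1.3\cosh\alpha . \tag{12}
$$

**Lemma 4.** *If $r\le1/2$, then $u<0$ on $(-\infty,B)$ and $u'(B)>0$.*

*Proof.* We first show that $R(y)/s(y)$ is nonincreasing for $y>0$. For $r=1/2$ it is constant. For $r<1/2$, shift the Fourier contour by $\pm i\kappa$. The half-residues contribute a constant, and

$$
R(y)\cosh\kappa y=\text{const}+\int\frac{d\omega}{4\pi}\,e^{-i\omega y}\,\frac{\sinh(1-2r)\omega/\sinh\omega+\cos\pi r}{\cosh2r\omega+\cos\pi r}.
$$

The function $\sinh(1-2r)\omega/\sinh\omega$ is the transform of a positive multiple of $1/(\cosh\pi y-\cos2\pi r)$. The function $1/(\cosh2r\omega+\cos\pi r)$ is the transform of a positive multiple of $\sinh\kappa y/\sinh(\kappa y/r)$. Both of these are positive, even and decreasing in $|y|$. Convolution preserves this property, and $\cos\pi r>0$, so the claim follows.

For $x\le B\le y$ write

$$
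\frac{R(y-x)}{|S(x)|}=\frac{R(y-x)}{s(y-x)}\cdot\frac{s(y-x)}{s(B-x)}\cdot\frac{s(B-x)}{|S(x)|}.
$$

The first two factors are nondecreasing in $x$. With $\xi=e^{-\pi x}$ and $c=\cosh2\alpha$, the third is a positive multiple of

$$
\frac{\xi^2+2c\xi+1}{e^{-\beta}\xi^2+2\xi\sinh\beta-e^\beta}.
$$

Its $\xi$-derivative has the sign of

$$
\xi^2(\sinh\beta-ce^{-\beta})-2\xi\cosh\beta-ce^\beta-\sinh\beta .
$$

This is negative, because (12) gives $e^{2\beta}<4\cosh^2\alpha-1=1+2c$.

Integrating against $V(y)dy$, we find that $(R*V)/|S|$ has positive derivative on $(-\infty,B]$. It equals $1$ at $B$, and $u=R*V-|S|$ on this half-line. ∎

### 3.3 The phase boundary

Define

$$
I_F(z)=\int_B^\infty e^{-zx}F\,dx,\qquad I_P(z)=\int_B^\infty e^{-zx}P\,dx,
$$

so that $\int e^{-zx}V\,dx=\mathcal W(z)I_F(z)$. Set

$$
\Phi(r,a)=\frac{\tan\kappa r\;\mathcal W(\kappa)\,I_F(\kappa)}{2\sinh\alpha}. \tag{13}
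$$

Let $1/2\le r<1$. From $\int u=\frac12\int V$ we get $\int_{-\infty}^Bu<0$. Lemma 1 with $g=V$ then shows that $B$ is a simple zero of $u$, and hence of $F$. So $B$ and $\Phi$ are continuously differentiable in $(r,a)$, and analytic in $a$.

The limit (6) has the sign of $\Phi-1$. If $\Phi\le1$, convexity gives $u<0$ on $(-\infty,B)$. If $\Phi>1$, then $\varepsilon\ge u>0$ near $-\infty$. Therefore

$$
\Phi\le1:\ \ \varepsilon=u,\ \ \Delta=(-\infty,B);\qquad\qquad\Phi>1:\ \ \Delta\text{ is bounded}. \tag{14}
$$

Since $V=S+R*V$ on its support, $V\le2S_m$. With (12) this gives

$$
\Phi\le\tan\kappa r\;\frac{e^\beta}{2\pi\cosh\alpha}<0.21\tan\kappa r . \tag{15}
$$

As $\tan(3\pi/7)<4.4$, we have $\Phi<1$ for all $a$ when $r\le6/7$, and also for slightly larger $r$.

**Lemma 5.** *For $6/7\le r<1$ one has $\partial_a\Phi<0$ and $\partial_r\Phi>0$. Moreover, $\Phi\to0$ as $a\to\infty$, and $\Phi\to\infty$ as $r\to1$.*

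*Proof.* Write $I=I_F(\kappa)$. Because $F(B)=0$, the motion of $B$ does not contribute to the derivatives of $I$.

*Dependence on $a$.* Let $Y_\pm=\int_B^\infty e^{-\kappa x}f'(x\pm a)\,dx$. Then $\partial_aI=-Y_--Y_+$, and integration by parts gives $\kappa I=Y_--Y_+$. Hence

$$
\sinh\alpha\,\partial_aI-\kappa I\cosh\alpha=e^{-\alpha}Y_+-e^{\alpha}Y_-=-\int_{B-a}^{B+a}e^{-\kappa x}f'(x)\,dx=-\kappa\int_{B-a}^{B+a}e^{-\kappa x}\big[f(x)-f(B+a)\big]dx .
$$

This is negative by Lemma 3, so $\partial_a\Phi<0$.

*Dependence on $r$.* From $\partial_rW=(\partial_r\nu\,1_{y>0})*W$ we obtain

$$
\partial_r\ln\mathcal W(\kappa)=\int_0^\infty e^{-\kappa y}\partial_r\nu\,dy,\qquad
\partial_rI=\int_0^\infty e^{\kappa y}\,\partial_r\nu(y)\Big[\int_{B+y}^\infty e^{-\kappa x}F\,dx\Big]dy .
$$

The bracket lies in $[0,I]$. With $c=\kappa y$ and $h(t)=t^2\cosh t/\sinh^2t$, formula (7) gives

$$
\partial_r\nu\,dy=\frac{h(c/q)-h(c/r)}{2c^2}\,dc .
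$$

The Taylor series of $t^2\cosh t-\sinh^2t$ begins with $t^4/6$, and all later nonzero coefficients are negative. So $h\le1+t^2/6$, and since $h(2)>1$, also $h>1$ on $(0,2]$. For $t\ge2$ we have $(\ln h)'=2/t+\tanh t-2\coth t<0$, and $h(3)<1$. It follows that

$$
h(t)-h(t')\le(h(t)-1)^+\le\frac{t^2}6\,1_{t<3}\qquad(t'<t).
$$

Thus $\partial_r\nu\,dy\ge-1_{c<3r}\,dc/(12r^2)$, and

$$
\partial_r\ln\Phi\ge\frac\pi{\sin\pi r}-\int_0^{3r}\frac{2\cosh c}{12r^2}\,dc\ge\pi-\frac{49\sinh3}{216}>0 .
$$

*Limits.* For $x>B$ we have $0<F\le P\le2f(x-a)$. Since $B+a>x_0$,

$$
e^{-\alpha}I_F(\kappa)\le e^{-\alpha}I_P(\kappa)\le2\int_{x_0}^\infty e^{-\kappa x}f(x-2a)\,dx\longrightarrow0\qquad(a\to\infty). \tag{16}
$$

Finally, $V\ge S$ on $x>0$ bounds $\mathcal W(\kappa)I$ below uniformly in $r$, while $\tan\kappa r\to\infty$ as $r\to1$. ∎

So for each $a>0$ the equation $\Phi=1$ has exactly one root $r_c(a)$. This root is continuous and strictly increasing, and it tends to $1$ as $a\to\infty$. By (15), $r_*=r_c(0+)$ lies in $(6/7,1)$. Let $a_c(r)$ be the inverse function, and put

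$$
\lambda_*=\frac\pi{r_*+2},\qquad\theta_c(\lambda)=\lambda\,a_c\Big(\frac\pi\lambda-2\Big). \tag{17}
$$

Together with (14) and Lemmas 1, 2 and 4, this proves parts 1 and 2 of the theorem.

The result is easily read in terms of the couplings. From (1), $\tan^2\lambda=(|J_2|^2-|J_1|^2)/(1+|J_1|^2)$, and $\tan^2(7\pi/20)<4$. Hence the sea is bounded for $|J_1|^2<|J_2|^2\le3+4|J_1|^2$, and it is a half-line for $|J_2|^2\ge4+5|J_1|^2$. The critical line runs between these two hyperbolas.

### 3.4 Energy and Fermi velocities

In the half-line phase $\varepsilon^+=V$. The argument after (11) also gives $\tilde\rho=W*(P1_{x>B})$. Since $\int bV=\int_B^\infty PF$, formula (3) becomes

$$
\frac{E_0}N=-\int_{B-a}^{B+a}f(x)^2\,dx . \tag{18}
$$

The dressed momentum obeys $|dk/dx|=2\pi\rho$ for real magnons and $|dk/dx|=2\pi\rho_o$ for odd ones. We measure $k$ from the gapless point and define the speed there as the limit of $|\text{energy}|/|k|$. There are four branches.

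*Real magnons at $x=B$.* Here $\varepsilon'(B)=F'(B)$ and $\rho(B)=P(B)$.

*The end $x\to+\infty$.* The rightmost pole of (8) is simple and lies at $z=-\gamma$. In vertical strips, $\mathcal W=1+\text{const}/z+O(z^{-2})$. A contour shift gives $w(y)\sim c\,e^{-\gamma y}$ with $c>0$. Hence

$$
\varepsilon\sim c\,I_F(-\gamma)e^{-\gamma x},\qquad\rho\sim c\,I_P(-\gamma)e^{-\gamma x}.
$$

By (3), odd magnons have the same speed at this end.

*Real magnons at $x\to-\infty$.* The pole of $\hat R$ at $i\kappa$ gives $R(x)\sim\frac12\tan\kappa r\,e^{\kappa x}$. Therefore

$$
e^{-\kappa x}u\to\Lambda=(\Phi-1)\sinh\alpha,\qquad e^{-\kappa x}\rho\to\Omega=\cosh\alpha+\tfrac12\tan\kappa r\;\mathcal W(\kappa)I_P(\kappa). \tag{19}
$$

*Odd magnons at $x\to-\infty$.* By (3), $-\varepsilon_o$ and $\rho_o$ behave as $\frac1{2r}\mathcal W(\kappa/r)e^{\kappa x/r}$ multiplied by $I_F(\kappa/r)$ and $I_P(\kappa/r)$ respectively.

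In the same order, the speeds are

$$
v_B=\frac{F'(B)}{2\pi P(B)},\qquad v_\infty=\frac1{4q}\frac{I_F(-\gamma)}{I_P(-\gamma)},\qquad v_1=\frac{(1-\Phi)\sinh\alpha}{4\Omega},\qquad v_o=\frac1{4r}\frac{I_F(\kappa/r)}{I_P(\kappa/r)} . \tag{20}
$$

This proves part 3.

### 3.5 The transition

Fix $r\in(r_*,1)$. By (20) and $\partial_a\Phi<0$, the speed $v_1$ vanishes linearly as $a\downarrow a_c$. The other three speeds stay positive.

The next poles of $\hat R$ lie at $i\kappa/r$ and $3i\kappa$. The residue at $i\kappa/r$ adds $\frac1{2r}\tan(\kappa/r)e^{\kappa x/r}$ to $R(x)$, and $\tan(\kappa/r)<0$. So as $x\to-\infty$, uniformly for $a$ near $a_c$,

$$
u=\Lambda e^{\kappa x}-\Lambda'e^{\kappa x/r}+O(e^{3\kappa x}),\qquad\Lambda'=\frac{|\tan(\kappa/r)|}{2r}\,\mathcal W(\kappa/r)\,I_F(\kappa/r)>0 . \tag{21}
$$

At $a=a_c$ we have $\varepsilon=u$ and $\Lambda=0$, while $k\sim4\Omega e^{\kappa x}$ by (19). The dispersion is thus

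$$
|\varepsilon|\sim\text{const}\cdot k^{z},\qquad z=\frac1r=\frac{\lambda}{\pi-2\lambda}. \tag{22}
$$

Now let $a\uparrow a_c$, so that $\Delta=(A,B')$ is bounded. Below, $C,C_1,C_2$ are positive constants independent of $a$, and $\asymp$ means that the ratio of the two sides lies between two such constants. We have $\Lambda\asymp a_c-a$. Define $X$ and $M$ by

$$
\Lambda=\Lambda'e^{\kappa(1/r-1)X},\qquad M=e^{\kappa X/r}.
$$

Then $X\to-\infty$. By (21) there is a fixed $x_1<B$ such that, for $x=X+y\le x_1$,

$$
e^{\kappa y}-\tfrac32e^{\kappa y/r}\le\frac{u(x)}{\Lambda'M}\le e^{\kappa y}-\tfrac12e^{\kappa y/r}. \tag{23}
$$

In particular $u(x_1)<0$, so $u<0$ on $[x_1,B)$ by Lemma 1. Hence $u^+\le CM$ on $(-\infty,B)$.

Put $d=\varepsilon^+-V\ge0$. From $\varepsilon=u+R*d$ we get

$$
u^+1_{x<B}\le d\le u^+1_{x<B}+R*d . \tag{24}
$$

Since $\int R=1/2$, this implies $d\le CM$, and so $u\le\varepsilon\le u+CM$. By (23), $\varepsilon>0$ for $x\le X-C_1$, and $\varepsilon<0$ on $[X+C_2,x_1]$. Thus $A=X+O(1)$, and $d=0$ on $[A,x_1]$.

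Split $d=d_L+d_R$ into its parts on $x<A$ and on $x>x_1$. As $R(x)\le Ce^{-\kappa|x|}$, we have $R*d_L\le CMe^{\kappa X}$ for $x>x_1$. Then (24) gives $d_R\le CMe^{\kappa X}$.

Since $b\asymp e^{-\kappa|x|}$, these bounds give $\int b\,d\le CMe^{\kappa X}$. The lower bounds in (23) and (24), used on $[X-C_1-1,X-C_1]$, give the reverse inequality. Finally, $e^{\kappa X}\asymp\Lambda^{r/(1-r)}$. We conclude that

$$
A=\frac{2r}{\pi(1-r)}\ln(\theta_c-\theta)+O(1),\qquad
-\int_{B-a}^{B+a}f^2\,dx-\frac{E_0}N\asymp(\theta_c-\theta)^{\frac{1+r}{1-r}} . \tag{25}
$$

The integral in (25) is analytic across $\theta_c$, and the difference in (25) vanishes identically for $\theta\ge\theta_c$. So $E_0/N$ is not analytic at $\theta_c$. Since $(1+r)/(1-r)=(\pi-\lambda)/(3\lambda-\pi)$, part 4 is proved.

## 4 Some special limits

### 4.1 $J_1\to0$

Let $\theta\to\infty$ at fixed $\pi/3<\lambda<\pi/2$. By (15) and Lemma 5, the system is eventually in the half-line phase. Equation (10) forces $B\pm a\to\pm\infty$, and the leading terms of (9) then give

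$$
B=-\frac{r}{r+2}\,a+O(1).
$$

By Parseval's identity, the energy (18) tends to

$$
-\int\frac{d\omega}{2\pi}\frac{\cosh r\omega}{2\cosh\omega\cosh q\omega}
=-\int\frac{d\omega}{2\pi}\Big[\frac{\sinh q\omega}{2\cosh\omega\sinh p\omega}+\frac{\sinh\omega}{2\cosh q\omega\sinh p\omega}\Big].
$$

This is the sum of the ground-state energies of XXZ chains with anisotropies $\lambda$ and $\pi-\lambda$. It agrees with the decoupling found in [4] at $J_1=0$.

The velocities behave differently. Divided by $f(B+a)$, the functions $F(B+y)$ and $P(B+y)$ tend to $e^{\gamma y}\mp e^{-\kappa y}$ and are bounded by $Ce^{\gamma y}$. In $I_F(-\gamma)$ and $I_P(-\gamma)$ the term $f(x-a)$ dominates. Using (16) as well, we obtain

$$
v_1\to\frac14,\qquad v_\infty\to\frac1{4q},\qquad v_B\to\frac{q+1}{8q},\qquad v_o\to\frac{q+1}{4(q^2+1)} .
$$

The first two are the speeds of the decoupled chains, but the last two are not. Thus the limits of low energy and of small $J_1$ do not commute. The sum of inverse speeds is nevertheless preserved:

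$$
\frac1{v_B}+\frac1{v_o}\to4(q+1)=\lim\Big(\frac1{v_1}+\frac1{v_\infty}\Big).
$$

### 4.2 $|J_1|=|J_2|$

This is the case $r=\infty$ of Lemma 1. The sea is a bounded interval of the negative axis with two simple Fermi points, for every $J_1\ne0$. The border with the magnetized region thus has the same type of sea as the bounded antiferromagnetic phase.

## 5 Summary and Conclusion

The zero-temperature equations of the staggered XXZ ladder describe three phases, where two were found in [4]. The Fermi sea of real magnons is an arc in the magnetized phase. In the antiferromagnetic region it is either a bounded interval or a half-line, and these two phases are separated by the line $\Phi=1$.

The half-line phase contains all couplings with $J_1\ne0$ and $|J_2|^2\ge4+5|J_1|^2$. Contrary to the expectation in [4], it is exactly solvable by the Wiener–Hopf method, which yields the Fermi point and the Fermi velocities sought there. On the critical line the dynamical exponent $z=\lambda/(\pi-2\lambda)$ varies continuously and lies between $1$ and $7/6$. The energy exponent exceeds $13$, so the clearest sign of the transition is the vanishing velocity.

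Some questions remain open. For a bounded sea we have the structure of the solution and a geometrically convergent iteration, but no closed form. We have not computed the scaling dimensions, and we have not derived the equations of Section 2 without the string hypothesis.
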